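\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\R{\mathbb R}
\newcommand\Hm{\mathcal H}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Criteria of Conformal Type]
{A Short Proof of the Criteria of Conformal Type for
Carnot--Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Zorich's theorem that a sub-Riemannian
manifold is conformally parabolic exactly when its conformal class
contains a complete metric with finite volume, or with slow growth of
balls or of spheres. The criteria are arranged in a single cycle, which
requires one series of cut-off functions, one radial test function, and
Jensen's inequality. The coarea formula and the regularity of spheres
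are not used. They are replaced by an elementary inequality for Hausdorff
measures, obtained by projecting along a horizontal vector field.
\end{abstract}

\maketitle

\section{Sub-Riemannian Manifolds}

On a {\em sub-Riemannian manifold} $(M^n,H,g)$ lengths are measured only
along a smooth subbundle $H\subset TM$, by means of a smooth inner
product $g$ on $H$. Vectors in $H$, and piecewise smooth curves tangent
to $H$, are called {\em horizontal}.

Throughout, $M$ is connected and noncompact, $n\ge2$, and $H$ is
{\em equiregular}: the brackets of length at most $j$ of horizontal
fields span a subbundle $H_j$, and $H_j=TM$ for large $j$. The Riemannian
case $H=TM$ is included.

The {\em Carnot--Carath\'eodory distance} $d(x,x')$ is the greatest lower
bound for the lengths of horizontal curves from $x$ to $x'$. It is finite
and defines the topology of $M$ (see \cite{Gro}). We write $B(x,\eps)$
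for open balls. If $d$ is complete, then closed balls are compact, as in
any complete locally compact length space \cite[section 2.5]{BBI}.

Zorich \cite{Zo} divided these manifolds into two conformal types and
stated four geometric criteria for the parabolic one. For the proof he
referred to the Riemannian case, which he had treated with Kesel'man
\cite{ZK}. We prove his theorem in Section~\ref{s:main}, after fixing
the definitions and establishing two lemmas.

\section{Hausdorff Measure}

For $s>0$ let $\Hm^s_\delta(A)$ be the infimum of $\sum(\diam E_j)^s$
over countable covers of $A$ by sets of $d$-diameter less than $\delta$.
Open covers give the same infimum. The {\em Hausdorff measure} is
$\Hm^s=\lim_{\delta\to0}\Hm^s_\delta$. (Another normalization, or the
use of covers by balls, changes it by bounded factors and affects none
of the criteria below.)

The Hausdorff dimension of $M$ is $m=\sum_j j\rank(H_j/H_{j-1})\ge n$,
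where $H_0=0$. We call $\Hm^m$ the {\em volume} and $\Hm^{m-1}$ the
{\em area}. We write $dv=d\Hm^m$, and $\|\cdot\|$ for the norm in
$L^m(dv)$.

The only quantitative fact about sub-Riemannian geometry that we need is
the standard estimate of small balls \cite{NSW,Mit,Gro}. Let $|\cdot|$
denote Lebesgue (outer) measure in a chart. For every compact subset of
the chart there is $L$ such that
\begin{equation}\label{e:ball}
L^{-1}\eps^m\le |B(x,\eps)|\le L\eps^m
\end{equation}
for all $x$ in this subset and all small $\eps$. In particular, volume
and Lebesgue measure are locally comparable.

\section{Horizontal Gradient}

If $X_1,\dots,X_l$ is a local orthonormal frame of $H$, the
{\em horizontal gradient} of a function $u$ is $\nabla u=\sum(X_iu)X_i$.

A function that is Lipschitz for $d$ is Lipschitz along the trajectories
of each $X_i$. So the derivatives $X_iu$ exist almost everywhere and
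agree with the distributional ones. Moreover, $|\nabla u|$ is almost
everywhere at most the Lipschitz constant of $u$ (see \cite{GN}).

We also use Friedrichs' lemma \cite{Fri} (see also \cite{GN}): if $X$ is
a smooth vector field in a chart and $u,Xu\in L^m_{\rm loc}$, then the
usual mollifications $u_\eps$ satisfy $Xu_\eps\to Xu$ in
$L^m_{\rm loc}$.

\section{Capacity and Conformal Type}

The {\em conformal capacity} of a compact set $C\subset M$ is
$$
\capa C=\inf_u\int_M|\nabla u|^m\,dv ,
$$
where $u$ runs over the {\em admissible} functions: those that are smooth,
nonnegative, compactly supported, and equal to $1$ near $C$.

The infimum does not change if Lipschitz functions are allowed, or if we
require $0\le u\le1$. Indeed, replace $u$ by $\min(u,1)$, mollify it in
finitely many charts, glue by a partition of unity, and apply Friedrichs'
lemma. From now on admissible functions take values in $[0,1]$.

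A {\em conformal change} replaces $g$ by $\lambda^2g$, where $\lambda$ is
smooth and positive. It multiplies $dv$ by $\lambda^m$ and $|\nabla u|$
by $\lambda^{-1}$, so it preserves capacity.

The manifold is {\em conformally parabolic} if $\capa C=0$ for a closed
ball $C$ of small positive radius, and {\em conformally hyperbolic}
otherwise. In \cite{Zo} the independence of $C$ is stated along with the
definition. Here is a proof.

\begin{lemma}\label{l:indep}
If one compact set $C$ of positive volume has capacity zero, then so does
every compact set $K$.
\end{lemma}

\begin{proof}
Take $u_k$ admissible for $C$ with $\|\nabla u_k\|\to0$. Passing to a
subsequence, assume that $u_k\to u$ weakly$^*$ in $L^\infty$. As a
distribution, $u$ is annihilated by all horizontal fields, hence by their
brackets, hence by all vector fields. So $u$ is constant, and $u=1$
because $u=1$ on $C$.

Fix $\varphi$ admissible for $K$. Then $1-(1-\varphi)(1-u_k)$ is
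admissible for $K$ as well, and the norm of its gradient is at most
$$
\|\nabla u_k\|+\Bigl(\int_M(1-u_k)\,|\nabla\varphi|^m\,dv\Bigr)^{1/m},
$$
which tends to $0$.
\end{proof}

\section{Area of Spheres}

In this section the metric is complete. Fix a point $o\in M$ and put
$$
\rho(x)=d(o,x),\qquad v(r)=\Hm^m(B(o,r)),\qquad S(r)=\Hm^{m-1}(\Sigma_r),
$$
where $\Sigma_r=\partial B(o,r)=\{\rho=r\}$.

For compact $K$ the function $t\mapsto\Hm^{m-1}_\delta(K\cap\Sigma_t)$ is
upper semicontinuous, since an open cover of one level covers the nearby
levels too. Thus $t\mapsto\Hm^{m-1}(K\cap\Sigma_t)$ and $S$ are Borel
functions. We adopt the convention $0\cdot\infty=0$.

In \cite{Zo} the coarea formula and the identity $v'=S$ are taken over
from Riemannian geometry. The following two inequalities are all that we
need. A reader who grants the coarea formula has them at once and may go
on to Section~\ref{s:main}.

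\begin{lemma}\label{l:area}
For every $r>0$ and every Borel function $h\ge0$,
\begin{gather}
\int_0^r S(t)\,dt\le v(r),\label{e:eil}\\
\int_M h(\rho)\,|\nabla\rho|\,dv\le c\int_0^\infty h(t)S(t)\,dt,
\qquad c=2m\cdot20^m.\label{e:rev}
\end{gather}
\end{lemma}

\begin{proof}
The first is Eilenberg's inequality \cite[2.10.25]{Fed}. Cover $B(o,r)$
by sets $E_j$ of diameter less than $\delta$. The radii $t$ for which
$E_j$ meets $\Sigma_t$ lie in an interval of length $\diam E_j$, so
$\int_0^r\Hm^{m-1}_\delta(\Sigma_t)\,dt\le\sum(\diam E_j)^m$. Take the
infimum over covers and let $\delta\to0$.

It is enough to prove \eqref{e:rev} when $h$ is the indicator of a Borel
set $J$. Straightening each field of a local orthonormal frame, we get
countably many charts $(s,y)\in\R\times\R^{n-1}$ in which $\partial_s$ is
a unit horizontal field. Almost every point $x=(s,y)$ with
$\nabla\rho(x)\ne0$ lies in one of them in which
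$|\nabla\rho(x)|<m|\partial_s\rho(x)|$. By \eqref{e:ball}, for such a
point there are positive rationals $\alpha,\theta,\delta$ such that
$B(x,\delta)$ lies in the chart and
\begin{gather}
|\nabla\rho(x)|\le m\alpha,\qquad
|\rho(s',y)-\rho(s,y)|\ge\alpha|s'-s|\ \text{ for }|s'-s|<\delta,
\label{e:alpha}\\
\limsup_{\eps\to0}\frac{|B(x,\eps)|}{\eps^m}>\theta,\qquad
|B(x,\eps)|\le2\theta\eps^m\ \text{ for }\eps<\delta.
\label{e:theta}
\end{gather}

These conditions define countably many Borel sets. Hence, up to a null
set, $\{\rho\in J,\ \nabla\rho\ne0\}$ is a countable disjoint union of
compact sets $K$, on each of which the chart and the numbers
$\alpha,\theta,\delta$ are fixed and $s$ varies by less than $\delta$.
Fix such a $K$ and let $\pi(s,y)=y$. We make three estimates.

First, let $G\supset K$ be open. By \eqref{e:theta} and the $5r$-covering
lemma, $G$ contains disjoint balls of arbitrarily small radii $\eps_j$,
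with measures greater than $\theta\eps_j^m$, whose fivefold enlargements
cover $K$. Since $\theta\sum(10\eps_j)^m\le10^m|G|$, we get
\begin{equation}\label{e:A}
\theta\,\Hm^m(K)\le10^m|K|.
\end{equation}

Second, by \eqref{e:alpha} the map $(s,y)\mapsto(\rho(s,y),y)$ stretches
each section $K\cap\pi^{-1}(y)$ by a factor of at least $\alpha$.
Fubini's theorem, applied in both orders to the compact image of $K$,
gives
\begin{equation}\label{e:B}
\alpha|K|\le\int_J|\pi(K\cap\Sigma_t)|\,dt.
\end{equation}

Third, let $x\in E\subset K$ and $\diam E\le\eps<\delta/2$. The open
segments of length $\eps$ that issue from the points of $E$ in the
direction $\partial_s$ are horizontal, so they lie in $B(x,2\eps)$. Thus
$\eps|\pi(E)|\le|B(x,2\eps)|\le2^{m+1}\theta\eps^m$. Summing over a fine
cover of $K\cap\Sigma_t$, we get
\begin{equation}\label{e:C}
|\pi(K\cap\Sigma_t)|\le2^{m+1}\theta\,\Hm^{m-1}(K\cap\Sigma_t).
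\end{equation}

When \eqref{e:A}, \eqref{e:B} and \eqref{e:C} are combined, $\alpha$ and
$\theta$ cancel:
$$
\int_K|\nabla\rho|\,dv\le m\alpha\,\Hm^m(K)
\le c\int_J\Hm^{m-1}(K\cap\Sigma_t)\,dt.
$$
Summing over the disjoint sets $K$ gives \eqref{e:rev}.
\end{proof}

\section{Criteria of Conformal Type}\label{s:main}

We can now state and prove the main theorem of \cite{Zo}.

\begin{theorem}
Let $(M^n,H,g)$ be a noncompact equiregular sub-Riemannian manifold, and
let $m$ be its Hausdorff dimension. For each of the conditions
\begin{itemize}
\item[(i)] $\vol_m(M):=\Hm^m(M)<\infty$,
\item[(ii)] $\int^\infty S(r)^{\frac1{1-m}}\,dr=\infty$,
\item[(iii)] $\int^\infty\bigl(\frac r{v(r)}\bigr)^{\frac1{m-1}}\,dr=\infty$,
\item[(iv)] $\liminf_{r\to\infty}\frac{v(r)}{r^m}<\infty$,
\end{itemize}
the manifold is conformally parabolic if and only if that condition holds
for some complete metric conformal to $g$.
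\end{theorem}

\begin{proof}
We show that a parabolic manifold has a complete conformal metric
satisfying (i), and that for every complete metric
$$
\text{(i)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)}\Rightarrow
\text{(ii)}\Rightarrow\text{parabolic}.
$$
This suffices, because the type is conformally invariant. Put
$q=1/(m-1)$.

\smallskip
{\em Parabolic $\Rightarrow$ \textup{(i)}.}
Exhaust $M$ by compact sets $K_k\subset\operatorname{int}K_{k+1}$,
$k\ge1$. By Lemma~\ref{l:indep} there are $u_k$ admissible for $K_k$ with
$\|\nabla u_k\|\le2^{-k}$. Take a smooth $\eta>0$ with $\|\eta\|<\infty$
and set
$$
f=\sum_{k\ge1}(1-u_k),\qquad \lambda^2=\eta^2+|\nabla f|^2 .
$$
The series is locally finite, so $f$ and $\lambda>0$ are smooth. The
volume of $\lambda^2g$ is $\|\lambda\|^m\le(\|\eta\|+1)^m<\infty$.

Since $|\nabla f|\le\lambda$, the function $f$ is $1$-Lipschitz in the
new metric. Also $f\ge j$ outside the supports of $u_1,\dots,u_j$. Hence
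sets bounded in the new metric are relatively compact, and this metric is
complete.

\smallskip
{\em \textup{(i)} $\Rightarrow$ \textup{(iv)} $\Rightarrow$
\textup{(iii)}.}
The first implication is obvious. If $v(R)\le AR^m$ for arbitrarily large
$R$, then for those $R$
$$
\int_{R/2}^R\Bigl(\frac r{v(r)}\Bigr)^q dr
\ge\frac R2\Bigl(\frac{R}{2AR^m}\Bigr)^q=\frac12(2A)^{-q},
$$
so the integral in (iii) diverges.

\smallskip
{\em \textup{(iii)} $\Rightarrow$ \textup{(ii)}.}
By \eqref{e:eil} and Jensen's inequality,
$$
\Bigl(\frac r{2v(r)}\Bigr)^q
\le\Bigl(\frac2r\int_{r/2}^rS\Bigr)^{-q}
\le\frac2r\int_{r/2}^rS^{-q}.
$$
Integrating over $r\ge2a$ and changing the order, we obtain for every
$a>0$
$$
\int_{2a}^\infty\Bigl(\frac r{2v(r)}\Bigr)^q dr
\le2\ln2\int_a^\infty S^{-q}.
$$

\smallskip
{\em \textup{(ii)} $\Rightarrow$ parabolic.}
Let $C\subset B(o,a)$ be compact. Put $w=\min(k,S^{-q})$ on $[a,k]$ and
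$w=0$ elsewhere. Then $w^mS\le w$, and $I=\int w$ tends to infinity with
$k$. For large $k$ let
$$
\phi(r)=\frac1I\int_r^\infty w,\qquad u=\phi\circ\rho .
$$
The function $u$ is Lipschitz, has compact support, and equals $1$ on
$B(o,a)$.

The chain rule $|\nabla u|=I^{-1}w(\rho)|\nabla\rho|$ holds almost
everywhere. Indeed, both sides vanish where $\nabla\rho=0$. Also
$\phi'=-w/I$ outside a Borel null set of radii, and by \eqref{e:rev}
$\nabla\rho=0$ almost everywhere on the preimage of that set. Now
$|\nabla\rho|\le1$ and \eqref{e:rev} give
$$
\capa C\le I^{-m}\int_Mw(\rho)^m|\nabla\rho|\,dv
\le cI^{-m}\int_0^\infty w^mS\le cI^{1-m}.
$$
Letting $k\to\infty$, we get $\capa C=0$.
\end{proof}

\section{Concluding Remarks}

The preparations for the theorem in \cite{Zo} include the coarea formula,
approximation by Riemannian metrics, the negligibility of the singular
set of a sphere, a representation of capacity by integrals over level
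surfaces, and capacity bounds through the isoperimetric function. None of
these is used above. Nor do we use extremal length, the Poincar\'e
inequality, nilpotent approximation, or the equation $|\nabla\rho|=1$.
With the facts that \cite{Zo} takes as known, the whole proof is
Section~\ref{s:main}. The two lemmas are there to avoid taking those
facts on trust.

The devices of Section~\ref{s:main} are classical. The comparison just
made is with \cite{Zo}; we have not consulted the text of \cite{ZK}, and
individual steps may coincide with steps there. The radial test function
goes back to Ahlfors \cite{Ahl}. Area and volume tests for parabolicity,
and the passage between them, are discussed in \cite{Gri,CHS,HK}. Summing
a null sequence is a standard way to obtain a proper function of finite
energy; a discrete counterpart of criterion (i) is derived from null
sequences in \cite{AFS}. That a proper function with bounded gradient
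forces completeness is Gordon's criterion \cite{Gor}.

In Lemma~\ref{l:area}, estimate \eqref{e:A} is a standard density theorem
\cite[2.10.19]{Fed}. The idea behind \eqref{e:C}, that projection along a
horizontal field behaves well with respect to measure although it need
not be Lipschitz, comes from Pansu \cite{Pan} and Gromov \cite{Gro}.
Basalaev \cite{Bas} uses it for a different coarea inequality on Carnot
groups.

Coarea formulas are known with perimeter in place of area \cite{MS}, on
Carnot groups \cite{Mag}, and for sufficiently smooth maps \cite{KV}. We
do not know a reference for \eqref{e:rev} in the present generality.
Criterion (ii) requires a constant that is uniform on the whole manifold,
whereas the constant in \eqref{e:ball} is only local and the tangent cone
may vary from point to point \cite{ABB}. The cancellation of $\theta$
between \eqref{e:A} and \eqref{e:C} supplies this uniformity without any
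study of tangent cones.

\end{document}
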